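\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Rq}{Remark}
\newtheorem{Pro}{Proposition}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\G{\mathbf G}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{Families of Garnier systems having a common solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all solutions shared by two rank two isomonodromy systems with the same times and different
parameters. The genus, the number of singular points and their orders are arbitrary, so that Painlev\'e VI,
all Garnier systems and all their confluences are covered. Besides elementary series of abelian or dihedral
type, there are one quadratic series and eleven exceptional types, all in genus zero and with at most three
times. In genus at least two there is no common solution. The list does not grow if only one of the unknown
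functions is required to be common.
\end{abstract}

\section{Introduction}

Consider on $\P^1$ a linear equation
$$
\frac{d^2\psi}{dx^2}=q(x)\,\psi
$$
with $N+3$ regular singular points $t_i$, of exponent differences $\theta_i$, and $N$ apparent singular points
$\lambda_1,\dots,\lambda_N$. Its isomonodromic deformations are described by the Garnier system $\G_\alpha$, a
second order system for the functions $\lambda_j(t)$ which is affine in the parameters $\alpha_i=\theta_i^2/2$,
see \cite{iksy}. For $N=1$ it is the Painlev\'e VI equation $\mathbf{PVI}_\alpha$. Ben Hamed and Gavrilov
\cite[Theorem 1]{bg} studied the functions which satisfy two different Painlev\'e VI equations, and obtained five
series of them. Their proof is a case study of the components of a plane curve, and is specific to $N=1$.

We solve the same problem for every $N$, for irregular singular points of any order, and on curves of any genus
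(Theorem \ref{main}). For each common solution we find all the parameters for which it is a solution. They form
a line, except for one series with $N=1$, where they form a plane. For the classical Garnier systems the answer is
given by the explicit formulas of Table \ref{garnier}. We also show that the hypothesis can be weakened: in genus
zero, two solutions which share a single function $\lambda_j(t)$ are equal (Theorem \ref{part}). Finally, the
proof explains why the list of \cite{bg} reproduces the solutions which Doran \cite{doran} had derived from
elliptic surfaces (section \ref{explicit}).

Much is now known about algebraic solutions at fixed parameters. They were classified for Painlev\'e VI in
\cite[Lisovyy, Tykhyy]{lt}. The related finite orbits of monodromy representations are treated in
\cite[Cousin, Moussard]{cm}, \cite[Lam, Landesman, Litt]{lll}, \cite[Bronstein, Maret]{bm} and, in positive
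genus, in \cite{bgmw}. Solutions of pull-back type are listed in \cite[Diarra]{diarra}, and the irregular case is
treated in \cite[Diarra, Loray]{dl}. These classifications are made up to gauge transformations, which change the
$\lambda_j$, and they do not say when the $\lambda_j(t)$ stay fixed as $\alpha$ varies. We do not use them. The
individual solutions in our list are of known kinds: the covers of Table \ref{covers} are among those considered
in \cite{doran,diarra,dl}, and dihedral Garnier solutions appear in \cite{girand,komyo,dl}. Our contribution is the
proof that the list is exactly the set of common solutions, the determination of the parameter spaces, and Theorem
\ref{part}.

Two ideas are borrowed. A foliation with two transverse projective structures either has a first integral or is
given by a closed form on a double cover; see \cite[Sc\'ardua]{scardua} and \cite[Loray, Pereira, Lemma 5.3]{lp}.
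We prove the version which we need, together with a bound on the poles of the first integral. The second idea is
the classical surgery which moves the branch points of a projective structure, see for instance \cite{cdf}.

\section{Families of isomonodromy systems having a common solution}

Fix $g\geq0$ and positive integers $d_1,\dots,d_m$ such that
$$
N=3g-3+d_1+\dots+d_m\geq1 .
$$
A \emph{marked curve} is a compact Riemann surface $X$ of genus $g$ with distinct points $t_1,\dots,t_m$ and, at
each $t_i$, a centered local coordinate $\xi_i$ given modulo $\xi_i^{d_i}$. For $d_i=1$ only the point is given.
We put $D=\sum d_it_i$, write $D_x$ for the multiplicity of a divisor $D$ at $x$, and denote by $T$ and $K$ the
tangent and cotangent bundles. Let $\mathcal X\to U$ be a universal local deformation of a marked curve. Here $U$
is a polydisc, the space of times, and $T_tU\cong H^1(X_t,T(-D))$ has dimension $N$.

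A \emph{potential} is a meromorphic projective connection. It is given in each coordinate by the coefficient $q$
of an equation $\psi_{xx}=q\psi$, and is pulled back by the rule
$$
f^*q=(q\circ f)\,f_x^2-\tfrac12\{f,x\},
$$
where $\{f,x\}$ is the Schwarzian derivative. Two potentials differ by a quadratic differential. If
$q=\frac{\theta^2-1}{4x^2}+O(1/x)$, then $\theta$ is the exponent difference at $x=0$. A pull-back multiplies it
by the ramification index.

Let $\Lambda=\lambda_1+\dots+\lambda_N$ consist of distinct points outside $D$, and assume that
\begin{equation}\label{nonspecial}
H^0(X,T(\Lambda-D))=0 .
\end{equation}
This bundle has degree $g-1$, so (\ref{nonspecial}) is automatic when $g=0$. By Riemann--Roch and duality it means
that $T(\Lambda-D)$ and $K^2(D-\Lambda)$ have no cohomology. A potential is \emph{admissible of type}
$\alpha=(\alpha_{ik})\in\C^{\deg D}$ if it is holomorphic outside $D\cup\Lambda$ and
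\begin{align}
q&=-\frac1{4\xi_i^2}+\frac12\sum_{k=d_i+1}^{2d_i}\frac{\alpha_{ik}}{\xi_i^k}+O(\xi_i^{-d_i})
&&\text{at }t_i,\label{att}\\
q&=\frac3{4y^2}+\frac{\mu_j}{y}+\mu_j^2+\nu_jy+O(y^2),\quad y=x-\lambda_j,
&&\text{at }\lambda_j.\label{atl}
\end{align}
The type does not depend on the representatives $\xi_i$. For $d_i=1$ it is $\alpha_i=\theta_i^2/2$. Condition
(\ref{atl}) says that $\lambda_j$ is an apparent singularity of exponent difference $2$. Since $K^2(D-\Lambda)$ has
no cohomology, there is exactly one admissible potential with given $\alpha$ and $\mu$.

Let now $\Lambda=\Lambda(t)$ depend holomorphically on $t\in U$. Since $T(\Lambda-D)$ has no cohomology, each vector
field $\partial$ on $U$ has a unique \emph{lift} $v_\partial=\partial+A\,\partial_x$ to $\mathcal X$ which is
holomorphic outside $\Lambda$, has at most simple poles along $\Lambda$, and satisfies
$v_\partial(\xi_i)=O(\xi_i^{d_i})$. Conversely, the existence of all these lifts forces (\ref{nonspecial}). We call
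$\Lambda$ a \emph{solution of} $\G_\alpha$ if there is a holomorphic family $q$ of admissible potentials of type
$\alpha$ which is invariant under all lifts:
\begin{equation}\label{lax}
\partial q+Aq_x+2A_xq-\tfrac12A_{xxx}=0 .
\end{equation}
This is the usual isomonodromy condition, namely the compatibility of $\psi_{xx}=q\psi$ with
$\partial\psi=\frac12A_x\psi-A\psi_x$. For $g=0$ and all $d_i=1$ it gives the Garnier system \cite[Chapter 3]{iksy}.
For other $d_i$ it gives the remaining Painlev\'e equations and the degenerate Garnier systems
\cite{okamoto,kimura}, ramified or not; we keep as parameters the constants which are often normalized by a change
of the times. For $g\geq1$ see \cite{iwasaki,heu}.

Equation (\ref{lax}) is affine in $q$. Hence
$$
\mathcal A(\Lambda)=\{\alpha:\ \Lambda\text{ is a solution of }\G_\alpha\}
$$
is an affine space. We say that $\Lambda$ is a \emph{common solution} if $\dim\mathcal A(\Lambda)\geq1$.

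A solution is determined by its potential at one time (Proposition \ref{motion}), and we shall describe the common
solutions by these initial data. For a quadratic differential $Q\neq0$, let $q_Q$ be the pull-back of the zero
potential by $\int\sqrt Q$. It is holomorphic where $Q$ is finite and nonzero, and
\begin{equation}\label{qQ}
q_Q=\frac{l(l+4)}{16x^2}+O(1/x)\qquad\text{if }\ord_{x=0}Q=l .
\end{equation}
The following affine spaces $\mathcal P$ of potentials on $(X,D,\Lambda)$ will be called the \emph{standard
families}.

\begin{description}
\item[Elementary.] $\mathcal P=\{q_Q+sQ:\ s\in\C\}$, where $\dv Q=2\Lambda-2D+R$ and one of the following holds:
$g=0$ and $R=2t_i$ (the \emph{abelian} series); $g=0$ and $R=t_i+t_k$ with $i\neq k$, or $g=1$ and $R=0$ (the
\emph{dihedral} series).

\item[Quadratic.] Here $g=0$, $N=1$, and an involution $\sigma$ of $X$ fixes $\lambda_1$ and preserves the divisor
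$D$. The space $\mathcal P$ consists of all $\sigma$-invariant admissible potentials.

\item[Exceptional.] Here $g=0$, $\varepsilon\in\{0,1\}$, and $\varphi:X\to\P^1$ is ramified over
$\infty,0,\varepsilon$ as in a row of Table \ref{covers}. Its other critical points are simple and form $\Lambda$.
We put
$$
Q=\frac{d\varphi^2}{\varphi(\varphi-\varepsilon)^2},\qquad
\mathcal P=\Big\{q_Q+\Big(s-\frac5{144}\varphi\Big)Q:\ s\in\C\Big\},
$$
and $D$ is the smallest effective divisor such that $2D$ bounds the poles of $Q$.
\end{description}

\begin{table}[ht]
\begin{center}
\begin{tabular}{||l|c|c|l|l|l|l|c||}
\hline\hline
Name&$\varepsilon$&$\deg\varphi$&over $\infty$&over $0$&over $1$&$(d_1,\dots,d_m)$&$N$\\ \hline\hline
E1&1&3&3&2+1&1+1+1&$(1,1,1,1)$&1\\
E2&1&4&3+1&2+2&2+1+1&$(1,1,1,1)$&1\\
E3&1&4&3+1&2+2&1+1+1+1&$(1,1,1,1,1)$&2\\
E4&1&6&3+3&2+2+2&3+1+1+1&$(1,1,1,1)$&1\\
E5&1&6&3+3&2+2+2&2+1+1+1+1&$(1,1,1,1,1)$&2\\
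E6&1&6&3+3&2+2+2&1+1+1+1+1+1&$(1,1,1,1,1,1)$&3\\ \hline
E7&0&3&3&2+1&&$(2,2)$&1\\
E8&0&4&3+1&4&&$(3,1)$&1\\
E9&0&4&3+1&2+2&&$(2,2,1)$&2\\
E10&0&6&3+3&4+2&&$(3,2)$&2\\
E11&0&6&3+3&2+2+2&&$(2,2,2)$&3\\ \hline\hline
\end{tabular}
\end{center}
\caption{Ramification of the exceptional covers}
\label{covers}
\end{table}

\begin{Thm}\label{main}
A solution $\Lambda$ of $\G_\alpha$ is a common solution if and only if, for some $t\in U$, its potential belongs
to a standard family $\mathcal P$. If $\mathcal P$ can be chosen quadratic, then $\mathcal A(\Lambda)$ is the plane
formed by the types of that family. Otherwise $\mathcal A(\Lambda)$ is the line formed by the types of $\mathcal P$.

In particular, there is no common solution when $g\geq2$, and every common solution is elementary when $g=1$ or
$N\geq4$.
\end{Thm}

\begin{Rq}\rm
All the cases occur. In genus zero an elementary $Q$ exists for each $\Lambda$ and $R$. In genus one it exists
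exactly when $\Lambda-D$ is a class of order two. The modular covers $X_0(k)\to X(1)$, $k=2,3,4$, have the
ramification required in E1--E6 over two points, and ramification $2+1$, $3+1$, $4+1+1$ over the cusp. Splitting
the cycles at the cusp by $N$ transpositions, we obtain E1--E6 from Riemann's existence theorem. The covers of E1,
E3, E6 also serve for E7, E9, E11. For E8 and E10 take $(x-1)^4/x$ and $(x-1)^4(x+1)^2/x^3$.
\end{Rq}

\begin{Rq}\rm
For $\mathbf{PVI}_\alpha$, the series $1,2,3,4,5$ of \cite{bg} are, in this order, the dihedral series, the
quadratic series, E4, E1 and E2. The abelian series consists of the classical solutions
$$
\lambda=c,\qquad \alpha=\big(a,\ ac^2,\ a(c-1)^2,\ \tfrac12\big),\qquad c\neq0,1,
$$
with singular points ordered as $\infty,0,1,t$, and of their images under the permutations of these points. It
should be added to Table 1 of the arXiv version of \cite{bg}.
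\end{Rq}

\noindent{\bf Outline of the Proof.} The lifts depend on $\Lambda$ only. Hence the difference $Q$ of two potentials
$q',q''$ of a common solution is invariant, and this forces double zeros of $Q$ at the $\lambda_j$. Only $2-2g$ zeros
remain free. The function $I=(q'-q_Q)/Q$ is a first integral whose poles lie at these free zeros, and its degree is
at most six. If it is constant, the solution is elementary. If not, its poles determine the cover through which
$q'$ and $q''$ factor. The converse is proved by moving branch points.

\medskip\noindent{\bf Proof of Theorem \ref{main}.}

\subsection{The equations of motion}

Near $\lambda_j$ write $A=\sum_{k\geq-1}A_{j,k}(x-\lambda_j)^k$. The coefficients $A_{j,k}$ are holomorphic functions
of the point $(t,\Lambda)$, linear in $\partial$. The coefficient $\nu_j$ in (\ref{atl}) is a holomorphic function of
$(t,\Lambda,\mu)$, affine in $\alpha$.

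\begin{Pro}\label{motion}
\begin{enumerate}
\item[(a)] The map $\partial\mapsto(A_{j,-1})_j$ is an isomorphism $T_tU\to\C^N$.
\item[(b)] Equation (\ref{lax}) is equivalent to
\begin{equation}\label{ham}
\partial\lambda_j=A_{j,0}+2\mu_jA_{j,-1},\qquad
\partial\mu_j=\nu_jA_{j,-1}-\mu_jA_{j,1}-\tfrac32A_{j,2}.
\end{equation}
\item[(c)] The lifts of a solution satisfy $[v_\partial,v_{\partial'}]=v_{[\partial,\partial']}$.
\end{enumerate}
\end{Pro}
{\bf Proof.} If the lift of a tangent vector has no pole, its Kodaira--Spencer class vanishes. The map in (a) is
therefore injective, and so bijective.

In the coordinate $y=x-\lambda_j$ the lift is $\partial+(A-\partial\lambda_j)\partial_y$. Put
$$
F_1=A_{j,0}+2\mu_jA_{j,-1}-\partial\lambda_j,\qquad
F_2=\partial\mu_j-\nu_jA_{j,-1}+\mu_jA_{j,1}+\tfrac32A_{j,2}.
$$
The left side of (\ref{lax}) is a quadratic differential, with expansion
$$
-\tfrac32F_1\,y^{-3}-\mu_jF_1\,y^{-2}+F_2\,y^{-1}+(\nu_jF_1+2\mu_jF_2)+O(y).
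$$
At $t_i$ its pole has order at most $d_i$. Indeed, $\alpha$ is constant, $A=O(\xi_i^{d_i})$, and the leading terms of
$Aq_x$ and $2A_xq$ cancel. If $F_1=F_2=0$ for all $j$, this differential is a section of $K^2(D-\Lambda)$ and hence
vanishes. This proves (b).

For a solution, the coefficient of $\partial_y$ in any lift is $A_{j,-1}(1/y-2\mu_j)+O(y)$. The bracket of two such
fields has at most a simple pole. It satisfies the conditions at the $t_i$ too, so (c) follows from the uniqueness of
lifts. $\Box$

\medskip
By (\ref{ham}), a solution is determined by its potential at one time. The first equations in (\ref{ham}) express
$\mu$ through $\Lambda$ and its derivatives. Consequently, if $\Lambda$ satisfies $\G_\alpha$ on an open subset of
$U$, it does so on $U$.

\subsection{The standard families give common solutions}\label{suff}

\begin{Pro}\label{move}
Let $\mathcal P$ be a set of admissible potentials on $(X,D,\Lambda)$, where $X=X_{t_0}$. Suppose that each
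$\lambda_j$ has a centered coordinate $x_j$ in which every $q\in\mathcal P$ is the pull-back of a holomorphic potential
by $x_j^2$. Then every $q\in\mathcal P$ is the initial potential of a solution near $t_0$, and $\Lambda(t)$ is the same
for all $q\in\mathcal P$.
\end{Pro}
{\bf Proof.} Remove from $X$ small discs $|x_j|\leq r$. For $|c_j|<r^2$, glue in their place the discs
$|y_j^2+c_j|<4r^2$ by means of
$$
y_j=x_j(1-c_j/x_j^2)^{1/2},\qquad r<|x_j|<2r .
$$
Keep the $t_i$ and $\xi_i$, and let $\lambda_j$ be the point $y_j=0$. We obtain a family of marked curves with parameters
$c_1,\dots,c_N$. The field $\partial/\partial c_j$, defined on the unchanged part, extends to the $j$-th new disc as
$\partial/\partial c_j-(2y_j)^{-1}\partial_{y_j}$, and holomorphically to the other discs.

If a nonzero combination of these directions had zero Kodaira--Spencer class at $c=0$, it would also have a
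holomorphic lift along $X$. The difference of the two lifts would contradict (\ref{nonspecial}). Hence our family is
universal, and we identify it with $\mathcal X\to U$ near $t_0$.

Each $q\in\mathcal P$ extends to the new discs as a pull-back by $y_j^2+c_j=x_j^2$. The extension is admissible and has
the same type. It satisfies (\ref{lax}), because it does not depend on $c$ on the unchanged part. The construction of
$\Lambda(t)$ does not involve $q$. $\Box$

\medskip
Let us check that the standard families satisfy these hypotheses.

An elementary family is admissible at the points of $D$ by (\ref{qQ}). Near $\lambda_j$ define $x_j$ by
$x_j^2=\int_{\lambda_j}\sqrt Q$. Then $q_Q+sQ$ is the pull-back of the constant potential $s$ by $x_j^2$.

For a quadratic family take $\lambda_1=0$ and $\sigma(x)=-x$. An even potential which satisfies (\ref{atl}) has
$\mu_1=0$. It is thus $\frac3{4x^2}+O(x^2)$, and it is the pull-back of a holomorphic potential by $x^2$. The family is
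not empty, as we see by averaging an admissible potential with $\mu_1=0$. It is a plane, with directions
$x^2(a+bx^2)\,dx^2/\Pi(x)^2$, where $\Pi$ is the even polynomial which defines the finite part of $D$.

An exceptional family is the pull-back by $\varphi$ of
\begin{equation}\label{base}
q_{Q_\varepsilon}+\Big(s-\frac5{144}w\Big)Q_\varepsilon,\qquad Q_\varepsilon=\frac{dw^2}{w(w-\varepsilon)^2}.
\end{equation}
This potential is holomorphic outside $\infty,0,\varepsilon$. Its exponent difference at $\infty$ is $1/3$, because
$-\frac3{16}-\frac5{144}=-\frac29$. For $\varepsilon=1$ its exponent difference at $0$ is $1/2$. Its pull-back is
therefore holomorphic at the points of index $3$ over $\infty$ and, if $\varepsilon=1$, at the points of index $2$ over
$0$. The other points over $\infty,0,\varepsilon$ lie in $D$, and the poles there are bounded by $2D$. We take
$x_j^2=\varphi-\varphi(\lambda_j)$.

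In all three cases, distinct members of $\mathcal P$ have distinct types, since otherwise their difference would be a
nonzero section of $K^2(D-\Lambda)$. Note also that $Q$, $\sigma$ and $\varphi$ extend to the deformed curves, so that a
standard family remains standard, of the same kind, for $t$ near $t_0$.
\textit{If the potential of $\Lambda$ lies in a standard family $\mathcal P$, then $\mathcal A(\Lambda)$ contains the
line or plane of the types of $\mathcal P$.}

\subsection{First integrals along an arc}

An \emph{arc} is a holomorphically embedded disc $\Delta\subset U$, with coordinate $\tau$. Let
$v=\partial_\tau+A\,\partial_x$ be the lift of $\partial_\tau$ to the restriction $\mathcal X_\Delta$ of the family. Let
$S$ be the sum of those $\lambda_j$ along which $v$ has a pole. A relative meromorphic $k$-differential $\eta$ on
$\mathcal X_\Delta$, $k\in\Z$, is \emph{invariant} if
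\begin{equation}\label{inv}
\partial_\tau\eta+A\eta_x+kA_x\eta=0 .
\end{equation}
For $k=0$ we call it a first integral.

\begin{Pro}\label{descent}
Suppose that $S\neq0$.
\begin{enumerate}
\item[(a)] A nonzero invariant $k$-differential has order exactly $k$ along each component of $S$.
\item[(b)] Suppose that there is a nonconstant first integral. Then for general $\tau$ there is a map
$\varphi:X_\tau\to C$ onto a compact Riemann surface, with a simple critical point at each point of $S$, such that all
invariant differentials and potentials restrict on $X_\tau$ to pull-backs by $\varphi$.
\end{enumerate}
\end{Pro}
{\bf Proof.} If $\eta=c(\tau)y^l+\dots$, where $y=x-\lambda_j$ and $c\not\equiv0$, then the coefficient of $y^{l-2}$ in
(\ref{inv}) is $(l-k)\,c\,A_{j,-1}$. This gives (a).

Outside $S$ the field $v$ is holomorphic and transverse to the fibers, and in a flow box an invariant object does not
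depend on $\tau$. Hence restriction embeds the field $\mathcal F$ of first integrals in $\C(X_\tau)$. It follows that
$\mathcal F$ is the function field of a curve $C$, and the embedding defines $\varphi$. Let $f\in\mathcal F$ be
nonconstant. Its relative differential $df$ and the potential $f^*0$ are invariant. If $\eta$ and $q$ are invariant,
then $\eta/(df)^k$ and $(q-f^*0)/(df)^2$ belong to $\mathcal F$. Thus $\eta$ and $q$ are pull-backs. Finally, let
$[1:f_1:\dots:f_r]$, with nonconstant $f_i$, be a projective embedding of $C$. By (a), for general $\tau$ each $f_i$ is
finite on $S$ and each $df_i$ has simple zeros there. Hence $\varphi$ has simple critical points on $S$. $\Box$

\subsection{The function $I$ and its poles}\label{poles}

In sections \ref{poles}--\ref{high} we prove the following statement.

\begin{Pro}\label{key}
Let $\Delta$ be an arc for which $S=\Lambda$. Let $q'\neq q''$ be admissible potentials along $\Delta$, both invariant
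under $v$. Then for general $\tau$ they belong to one standard family.
\end{Pro}

Such arcs exist by Proposition \ref{motion}(a), so this gives the necessity in Theorem \ref{main}.

The difference $Q=q''-q'$ is an invariant quadratic differential. By Proposition \ref{descent}(a) it has double zeros
along $\Lambda$. On a general fiber $X=X_\tau$ we therefore have
\begin{equation}\label{divQ}
\dv Q=2\Lambda-2D+R,\qquad \deg R=4g-4-2N+2\deg D=2-2g,
\end{equation}
where $R$ is effective and disjoint from $\Lambda$. In particular $g\leq1$. As $Q$ has order at most $0$ on $D$, its
zeros are the points of $\Lambda$ and the points of $R$ outside $D$.

The potential $q_Q$ is invariant together with $Q$. Hence
$$
I=\frac{q'-q_Q}{Q}
$$
is a first integral. By Proposition \ref{descent}(a) it has no pole on $\Lambda$. At the other points, (\ref{att}),
(\ref{qQ}) and (\ref{divQ}) show that the order of the pole of $I$ at $x$ is
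\begin{equation}\label{polesI}
\begin{cases}
0&\text{if }x\notin R,\\
\text{at most }R_x&\text{if }x\in R,\ x\in D,\\
\text{exactly }R_x+2&\text{if }x\in R,\ x\notin D.
\end{cases}
\end{equation}
If $I$ is constant, then $R$ is supported on $D$ and $q'=q_Q+IQ$.
\textit{In this case $q'$ and $q''$ belong to an elementary family.}

From now on $I$ is not constant. Then $R\neq0$, so $g=0$ and $R=x_1+x_2$, possibly with $x_1=x_2$. Proposition
\ref{descent}(b) gives a map $\varphi:X\to\P^1$ of degree $n\geq2$, with simple critical points on $\Lambda$, by which
$q'$ and $q''$ are pulled back. Write $I=I_0\circ\varphi$ and $Q=\varphi^*\bar Q$. If $e_x$ is the ramification index at
$x$, then
\begin{equation}\label{ord}
\ord_xQ=e_x\,(\ord_{\varphi(x)}\bar Q+2)-2 .
\end{equation}

\subsection{The case $n=2$}\label{two}

We shall use the following observation several times.

\begin{quote}
$(*)$ If an involution $\sigma$ of $X$ fixes each $\lambda_j$ and preserves $q'$, $Q$ and $R$, then $q'$ and $q''$ belong
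to a quadratic family.
\end{quote}
Indeed, $\sigma$ preserves $D$ by (\ref{divQ}). It has two fixed points, so $N\leq2$. If $N=2$, then $D$ contains no fixed
point and has even degree, whereas $\deg D=N+3=5$. Hence $N=1$.

Let $n=2$, and let $\sigma$ be the involution of the cover. If $x_1\neq x_2$, these are the points where $Q$ has odd
order. If $x_1=x_2$, this point is the only pole of $I$. In both cases $\sigma$ preserves $R$.
\textit{By $(*)$ the family is quadratic.}

\subsection{The case $n\geq3$}\label{high}

By (\ref{polesI}), the polar divisor of $I$ is, up to renumbering, one of
$$
3x_1+3x_2,\qquad 3x_1+x_2,\qquad 3x_1,\qquad 4x_1 .
$$
Here $x_1\notin D$. In the second and third cases $x_2\in D$, and in the last case $x_1=x_2$.

If $I_0$ had two poles, then $\varphi$ would be totally ramified at $x_1$ and $x_2$. It would have no other critical
point, although $\Lambda\neq0$. So $I_0$ has one pole, which we place at $w=\infty$. This pole is simple. Otherwise it
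would be double, with $n=3$, but $3x_1+3x_2$ is not divisible by $2$. Thus $I=\kappa\varphi+s$ for some constants
$\kappa\neq0$ and $s$, and the divisor above is the polar divisor of $\varphi$.

At $x_1$ we have $e_{x_1}=\ord_{x_1}Q+2$. By (\ref{ord}), $\bar Q$ has a simple pole at $\infty$. It has no zero. Indeed, a
point over a zero of $\bar Q$ would be a zero of $Q$. It could not be in $\Lambda$, where (\ref{ord}) would give order at
least $4$. It would thus be a point of $R$ outside $D$, and such points lie over $\infty$. Hence $\bar Q=dw^2/c(w)$ for a
cubic polynomial $c$.

If the roots of $c$ were simple, $Q$ would have only simple poles and would be a section of $K^2(D-\Lambda)$, which is
impossible. After an affine change of $w$ and a multiplication of $Q$ by a constant, we get $\bar Q=Q_\varepsilon$ as in
(\ref{base}), with $\varepsilon\in\{0,1\}$. Formula (\ref{ord}) now has two consequences. First, no $\lambda_j$ lies over
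$\infty,0,\varepsilon$. Second, $Q$ has odd order exactly at the points of odd index over $0$ and $\infty$. By
(\ref{divQ}), these points are $x_1,x_2$ if $x_1\neq x_2$, and there are none if $x_1=x_2$.

Suppose that $x_1=x_2$, and put this point at infinity. Then $\varphi=P^2$ for a quadratic polynomial $P$, and $\Lambda$
is the finite critical point of $P$. The involution of $P$ satisfies $(*)$, and the family is quadratic.

Suppose that $x_1\neq x_2$. Then $e_{x_1}=3$. As $q'$ is holomorphic at $x_1$, the exponent difference of
$q_{Q_\varepsilon}+(\kappa w+s)Q_\varepsilon$ at $\infty$ is $1/3$, and so $\kappa=-5/144$. The fiber over $\infty$ is
$3+3$, $3+1$ or $3$. In the first two cases all indices over $0$ are even, and in the third case exactly one is odd. If
$\varepsilon=1$, the indices over $0$ are at most $2$, because $Q$ has no zero over $0$. A critical point outside the
fibers over $\infty,0,\varepsilon$ is a zero of $Q$, and therefore belongs to $\Lambda$. As $R$ is reduced, (\ref{divQ})
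shows that $D$ is the smallest effective divisor such that $2D$ bounds the poles of $Q$.

Let $l$ be the number of points over $\varepsilon$. The Riemann--Hurwitz formula gives the following values of $N$:
$$
\begin{array}{c|ccc}
&n=3&n=4&n=6\\ \hline
\varepsilon=1&l-2&l-2&l-3\\
\varepsilon=0&l-1&l&l
\end{array}
$$
The condition $N\geq1$ leaves the eleven rows of Table \ref{covers} and two further cases, both with $n=6$ and $N=1$. In
these two cases we take $x_1=\infty$ and $x_2=0$, so that $\varphi=P(x)^2/x^3$ with $P$ cubic and $P(0)\neq0$.

\begin{itemize}
\item $\varepsilon=0$ and the fiber over $0$ is one point. Then $P=c(x-a)^3$, and $\varphi$ is invariant under
$x\mapsto a^2/x$.

\item $\varepsilon=1$ and the fiber over $1$ is $2+2+1+1$. Put $x=z^2$. The polynomials $P(z^2)\pm z^3$ are coprime, are
exchanged by $z\mapsto-z$, and have product $z^6(\varphi-1)$. Hence
$$
P(z^2)-z^3=c\,(z-z_1)^2(z-z_2)^2(z-z_3)(z-z_4),
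$$
where the $t_i=z_i^2$ are distinct. There are no terms in $z^5$ and $z$, so
$$
2(z_1+z_2)+(z_3+z_4)=0,\qquad 2\,\frac{z_1+z_2}{z_1z_2}+\frac{z_3+z_4}{z_3z_4}=0 .
$$
Since $z_1+z_2\neq0$, we get $z_1z_2=z_3z_4$, and thus $t_1t_2=t_3t_4$. Therefore
$$
\varphi-1=c^2\Big(\frac{(x-t_1)(x-t_2)}{x}\Big)^2\,\frac{(x-t_3)(x-t_4)}{x}
$$
is invariant under $x\mapsto t_1t_2/x$.
\end{itemize}
In both cases the involution preserves $R$. It fixes $\lambda_1$, which is the only critical point outside the fibers
over $\infty,0,\varepsilon$. So $(*)$ applies.
\textit{For $n\geq3$ the family is exceptional or quadratic.} This proves Proposition \ref{key}.

\subsection{The dimension of $\mathcal A(\Lambda)$}\label{dim}

Suppose that $\dim\mathcal A(\Lambda)\geq2$, and choose an arc with $S=\Lambda$. Among the differences of the potentials
of $\Lambda$ there are two linearly independent ones, $Q_1$ and $Q_2$. By (\ref{divQ}), the nonconstant first integral
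$Q_1/Q_2$ has divisor $R_1-R_2$ on a general fiber. Hence $g=0$ and its degree is at most two. It follows that the map
$\varphi$ of Proposition \ref{descent}(b) has degree two, and that $R_1$ is one of its fibers. The involution of
$\varphi$ satisfies $(*)$ and preserves all the potentials of $\Lambda$. These therefore lie in one quadratic family.

Together with section \ref{suff}, this shows that $\dim\mathcal A(\Lambda)\leq2$, with equality exactly in the quadratic
case. The proof of Theorem \ref{main} is complete. $\Box$

\begin{Rq}\label{overlap}\rm
An exceptional solution is never quadratic. Otherwise $N=1$, and $\sigma$ would preserve $Q$ while fixing at most one
point of $D$. The orders of the poles of $Q$ exclude this for E1, E2, E7, E8. For E4 it is excluded by the leading
coefficients $9,1,1,1$ of the four double poles.
\end{Rq}

\section{Solutions which coincide in part}

When $N\geq2$, one may ask that only one function be common, or that the solutions agree only along one flow. Neither
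condition leads to a new solution.

\begin{Thm}\label{part}
Let $\Lambda'$ and $\Lambda''$ be solutions on $U$ of $\G_{\alpha'}$ and $\G_{\alpha''}$, where $\alpha'$ and $\alpha''$
may be equal.
\begin{enumerate}
\item[(a)] If they coincide along an arc whose lift has poles at all the $\lambda_j$, then $\Lambda'=\Lambda''$. For the
classical Garnier systems this applies to any arc on which only one $t_i$ varies.
\item[(b)] If $\lambda'_1\equiv\lambda''_1$, then each of $\Lambda',\Lambda''$ solves both systems. If moreover $g=0$,
then $\Lambda'=\Lambda''$.
\end{enumerate}
\end{Thm}
{\bf Proof.} Denote the potentials by $q'$ and $q''$.

(a) If $q'=q''$ along the arc, the claim follows from (\ref{ham}). Otherwise it follows from Propositions \ref{key} and
\ref{move}. For the Garnier system, in a coordinate where all the points are finite, the lift of $\partial/\partial t_i$
has $A=c\prod_{k\neq i}(x-t_k)/\prod_j(x-\lambda_j)$, with $c$ fixed by $A(t_i)=1$. It has a pole at every $\lambda_j$.

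(b) Write $\Lambda'=S+B'$ and $\Lambda''=S+B''$, where $S\neq0$ is the common part. Assume that
$k=\deg B'=\deg B''\geq1$. We work near a general point of $U$, where $S,B',B''$ are disjoint.

\emph{A common cover.} Consider the spaces of vector fields
$$
E_t=H^0\big(X_t,T(S+B'+B''-D)\big).
$$
By (\ref{nonspecial}) for $\Lambda''$, the polar parts on $B'$ define an isomorphism $E_t\to\C^k$. The same holds for
$B''$. Let $v'_\partial$ and $v''_\partial$ be the lifts defined by the two solutions. Their difference is a section of
the bundle $E$, and by Proposition \ref{motion}(a) every section is of this form.

Choose $\partial_0$ so that $v=v'_{\partial_0}$ has polar divisor exactly $S$. By uniqueness, $v=v''_{\partial_0}$ too.
Hence $q'$ and $q''$ are both invariant under $v$, and by Proposition \ref{motion}(c)
$$
[v,\,v'_\partial-v''_\partial]=v'_{[\partial_0,\partial]}-v''_{[\partial_0,\partial]} .
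$$
Thus $W\mapsto[v,W]$ is a linear connection on $E$ along an integral arc of $\partial_0$. Its horizontal sections are
invariant $(-1)$-differentials, and they span $E$. If such a section $W$ has a pole on $B''$, then $(q''-q')W^2$ is a
first integral with a pole of order four. By Proposition \ref{descent}, on a general fiber $X$ over the arc there is a
map $\varphi:X\to C$ of degree $n\geq2$, ramified on $S$, such that $q'=\varphi^*q'_0$, $q''=\varphi^*q''_0$, and all
elements of $E$ are pull-backs.

\emph{The cover is double.} Let $x_0\in B''$ have index $e$. Choose $W=\varphi^*W_0\in E$ whose only pole on $B''$ is
$x_0$. Then $e\,(1-\ord_{\varphi(x_0)}W_0)=2$, so $e\leq2$. Let $x$ be any point of the fiber through $x_0$. We have
$\ord_xW=1-2e_x/e<1$, so $x\notin D$. The exponent differences of $q',q''$ at $x_0$ are $1,2$. Hence $q'_0,q''_0$ have
at most double poles at $\varphi(x_0)$, and the exponent differences of $q',q''$ at $x$ are $e_x/e$ and $2e_x/e$. Outside
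$D$ only the values $1$ and $2$ occur. It follows that $e_x=e$, that $x\in B''$, and that $W$ has a pole at $x$. Thus
$x=x_0$ and $n=e=2$. The same argument applies to $B'$.

So $\varphi$ is a double cover, ramified at the $N+k\geq3$ points of $S+B'+B''$. This is impossible if $g=0$, which
proves the last assertion of (b). Let $g\geq1$. The Riemann--Hurwitz formula gives $N+k\leq2g+2-4g(C)$, that is,
$g+\deg D+k\leq5-4g(C)$. Hence $C=\P^1$.

\emph{Exchange of the parameters.} Define an effective divisor $M$ on $\P^1$ as follows. Put $M_p=0$ on
$\varphi(S+B'+B'')$. Put $M_p=\lceil(D_x+1)/2\rceil$ at any other branch point $p=\varphi(x)$. Elsewhere put
$M_p=\max_{\varphi(x)=p}D_x$. Then $\varphi^*W_0\in E$ if and only if $W_0\in H^0(\P^1,T(-M))$. Therefore $\deg M=3-k$.

Consequently there is a M\"obius map $h$ which sends $\varphi(B'')$ to $\varphi(B')$ and is the identity modulo
$(w-p)^{M_p}$ at each $p\in M$. This is triple transitivity if $M$ is reduced; if $M=2\infty$, then $h$ is a translation.
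Put $\tilde q=\varphi^*h^*q''_0$.

The potential $q''_0$ is holomorphic outside $\varphi(B')\cup M$. At the points of $\varphi(\Lambda'')$ this follows from
the remark on even potentials in section \ref{suff}. So $h^*q''_0$ is holomorphic outside $\varphi(B'')\cup M$, and in
particular on $\varphi(\Lambda')$. Near a point of $B''$, the map $h$ lifts to a local isomorphism onto a neighborhood of
a point of $B'$. As $q''$ is holomorphic there, $\tilde q$ is holomorphic on $B''$. Near a point $x$ over $M$, the map $h$
lifts to a local automorphism which fixes $x$ and is the identity modulo the $D_x$-th power of a local coordinate. At a
ramification point this uses $2M_p-1\geq D_x$. Hence $\tilde q$ is holomorphic at $x$ if $x\notin D$, and has the type of
$q''$ if $x\in D$.

Thus $\tilde q$ is admissible of type $\alpha''$ on $(X,D,\Lambda')$. Near $\Lambda'$, both $q'$ and $\tilde q$ are
pull-backs of holomorphic potentials by $\varphi$. By Proposition \ref{move}, $\Lambda'$ solves $\G_{\alpha''}$. By
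symmetry, $\Lambda''$ solves $\G_{\alpha'}$. $\Box$

\begin{Rq}\rm
The restriction $g=0$ in the last assertion is needed. Let $g=1$ and $D=t_1+t_2$. Any two of the four roots of
$2\lambda=t_1+t_2$ form a dihedral solution. Indeed, the corresponding $Q$ is invariant under $x\mapsto t_1+t_2-x$, and
this involution survives the deformation of Proposition \ref{move}. So distinct solutions can share a function.

Nor can (a) and (b) be merged. The abelian solutions of Table \ref{garnier} do not depend on $t_0$. For $N\geq2$, two of
them can share exactly one root along a line on which only $t_0$ varies.
\end{Rq}

\section{Explicit solutions of Garnier systems and Picard--Fuchs equations}\label{explicit}

In this section $g=0$ and all $d_i=1$, so that $\alpha_i=\theta_i^2/2$. We do not normalize three singular points to
$0,1,\infty$; the usual form of a solution is recovered by a M\"obius transformation. Given nonzero constants $b_i$,
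consider the equations
\begin{equation}\label{ab}
\sum_i\frac{b_i}{\lambda-t_i}=0
\end{equation}
and
\begin{equation}\label{dih}
\sum_i\frac{b_iz_i}{\lambda-z_i^2}=0,\qquad\lambda\neq0,\infty .
\end{equation}

\begin{table}[ht]
\begin{center}
\small
\begin{tabular}{||l|c|l|l|l|l||}
\hline\hline
Name&$N$&singular points&$b$&constraints&$\alpha$\\ \hline\hline
abelian&any&$t_0,t_1,\dots,t_{N+2}$&$\sum_{i\geq1}b_i=0$&none&$(\frac12,ab_1^2,\dots,ab_{N+2}^2)$\\
dihedral&any&$0,\infty,z_1^2,\dots,z_{N+1}^2$&any&none&$(\frac18,\frac18,ab_1^2,\dots,ab_{N+1}^2)$\\ \hline
quadratic&1&$\infty,0,1,t$&&$\lambda^2=t$&$(a,a,a',a')$\\ \hline
E1&1&$0,z_1^2,z_2^2,z_3^2$&$(1,1,1)$&$u=0$&$(\frac18,a,a,a)$\\
E2&1&$0,z_1^2,z_2^2,z_3^2$&$(2,1,1)$&$u=0$&$(\frac1{18},4a,a,a)$\\
E3&2&$0,z_1^2,\dots,z_4^2$&$(1,1,1,1)$&$u=0$&$(\frac1{18},a,a,a,a)$\\ \hline
E4&1&$z_1^2,\dots,z_4^2$&$(3,1,1,1)$&$u=u'=0$&$(9a,a,a,a)$\\
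E5&2&$z_1^2,\dots,z_5^2$&$(2,1,1,1,1)$&$u=u'=0$&$(4a,a,a,a,a)$\\
E6&3&$z_1^2,\dots,z_6^2$&$(1,1,1,1,1,1)$&$u=u'=0$&$(a,a,a,a,a,a)$\\ \hline\hline
\end{tabular}
\end{center}
\caption{The common solutions of Garnier systems. Here $u=\sum b_iz_i$, $u'=\sum b_i/z_i$, and $a,a'\in\C$ are free.}
\label{garnier}
\end{table}

\begin{Thm}\label{list}
Up to a permutation of the singular points, the common solutions of the Garnier systems are those of Table
\ref{garnier}. The $\lambda_j$ are the roots of (\ref{ab}) in the abelian row, and the roots of (\ref{dih}) in the
dihedral and exceptional rows; they are required to be $N$ distinct points different from the singular points. In
particular, all common solutions are algebraic. The last column is the whole space $\mathcal A(\Lambda)$, except for the
dihedral solution with $N=1$ and $b_1^2=b_2^2$, which is the quadratic one.
\end{Thm}
{\bf Proof.} We apply Theorem \ref{main}. In the quadratic case, $\sigma$ exchanges the four singular points in pairs. We
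may take $\sigma(x)=t/x$, which gives the third row.

In the other cases the leading coefficients $b_i^2$ of the double poles of $Q$ are constant along the solution. In the
abelian case $Q$ is the square of $\sum b_i\,dx/(x-t_i)$, which gives (\ref{ab}). In the remaining cases $R$ is reduced.
Put $x_1=\infty$, $x_2=0$ and $x=z^2$. The pull-back of $Q$ to the $z$-line is the square of a form which changes sign under
$z\mapsto-z$ and has only simple poles, namely
$$
\omega=\sum_ib_i\Big(\frac{dz}{z-z_i}-\frac{dz}{z+z_i}\Big)=2\sum_i\frac{b_iz_i}{z^2-z_i^2}\,dz .
$$
Its zeros other than $0,\infty$ give (\ref{dih}). It vanishes at $\infty$ when $x_1\notin D$, which means $u=0$. It
vanishes at $0$ when $x_2\notin D$, which means $u'=0$. In the exceptional rows, the $b_i$ are the indices of $\varphi$
over $1$, for a suitable choice of the signs of the $z_i$. The last column is read from (\ref{qQ}) and (\ref{base}).

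Conversely, the data of the first two rows define an elementary $Q$. For the data of an exceptional row put
$$
F=\prod_i\Big(\frac{z-z_i}{z+z_i}\Big)^{b_i},\qquad\varphi=\Big(\frac{1+F}{1-F}\Big)^2 .
$$
Then $\varphi$ is a rational function of $x=z^2$ of degree $n=\sum b_i$, and
$d\varphi^2/(\varphi(\varphi-1)^2)=\omega^2$. We have $F(\infty)=1$ and $F(0)=(-1)^n$. By (\ref{ord}), $\varphi$ is ramified
as in Table \ref{covers}, unless some $\lambda_j$ is a zero of $\varphi$. This does not happen for general $z_i$, because
such covers have fewer than $N$ free critical values, while the allowed $z_i$ form, up to a common factor, a smooth
variety of dimension $N$. The solution given by Proposition \ref{move} depends on $N$ times and stays in this variety, so
it fills an open subset of it.

Finally, a solution can be quadratic only if $N=1$ and $\sigma$ preserves $Q$. By Remark \ref{overlap}, and because an
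abelian $Q$ with $N=1$ has three poles, this leaves the dihedral row with $b_1^2=b_2^2$. There (\ref{dih}) gives
$\lambda=\pm z_1z_2$, which is fixed by $x\mapsto z_1^2z_2^2/x$. $\Box$

\medskip
We end with the relation to Picard--Fuchs equations. In the rows E1--E6 put $J=1/(1-\varphi)$. As an equation in $J$,
(\ref{base}) is hypergeometric, with exponent differences $\frac13,\frac12,\theta$ at $J=0,1,\infty$, where $a=\theta^2/2$.
Write $J=g_2^3/(g_2^3-27g_3^2)$. For $\theta=0$ we get the classical projective equation of the periods of the elliptic curve
$y^2=4\zeta^3-g_2\zeta-g_3$. For $\theta=\frac12$ we get the projective equation of the differences of the roots of this
cubic. Each of the six lines is therefore spanned by the point $a=0$, which comes from a family of elliptic surfaces, and the
point $a=\frac18$, which comes from a family of triple covers.

For $N=1$ these are the points found in \cite{doran} and \cite{bg}; further points of geometric origin are given in
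\cite[Movasati, Reiter]{mr}. Section \ref{high} shows why an elliptic surface has to appear: up to a M\"obius
transformation, the first integral $I$ of two equations with an exceptional common solution is its functional invariant $J$.

\end{document}
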